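# Hamiltonian Learning in Quantum Field Theories at Arbitrary Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the microscopic Hamiltonian of an interacting continuum field theory can be learned from thermal snapshots, however coarse their spatial resolution $a$. The result covers one-dimensional polynomial theories and sine-Gordon theories below the first collapse threshold. It holds at any coupling strength and nonzero temperature, and requires no measurement of canonical momenta. For a fixed number of pixels, the optimal number of snapshots needed to reach a small error $\varepsilon$ scales as $a^{2D}/\varepsilon^2$, with a finite exponent $D$ set by the ansatz. We find $D=1$ for weakly coupled and for generic $\varphi^4$ theories. For the thermal sine-Gordon model of tunnel-coupled superfluids, $D=0$.

## I. Introduction

Hamiltonian learning (HL) infers the interactions realized in a quantum simulator from measurements on it. For lattice models, HL from thermal states comes with rigorous and nearly optimal guarantees, provided that individual sites are resolved [1,2]. Recent work also treats restricted access to spin systems [3] and free fermions in continuous space [4].

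For interacting quantum fields, every detector discards infinitely many modes. Ott et al. [5] introduced HL for this setting. They approximately integrate out the unobserved modes and fit the resulting Hamiltonian through constraints on coarse-grained correlations. The couplings obtained in this way are shifted from the microscopic ones, and more data do not remove the shift. Their sine-Gordon ansatz fails when $a$ approaches the correlation length, and their quantum constraints require canonical momenta. Related methods learn lattice actions and their blocked versions [6], or extract vertices and latent variables from experiments [7]. To our knowledge, none of them guarantees recovery of an interacting continuum Hamiltonian at fixed resolution.

Here, we give such a guarantee for the thermal theories and linear measurement model of Ref. [5], together with a matching lower bound. The mechanism is that thermal correlations are analytic in momentum. Their behavior near zero momentum therefore fixes their behavior at short distances, and hence the Hamiltonian. Finitely many Taylor coefficients suffice, and each can be measured at a cost polynomial in $a$.

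Several ingredients have precedents. The decay of Fisher information under coarse-graining was studied with renormalization group methods in Ref. [8]. We add a proof that no coupling decays faster than every power, as well as global identifiability and finite-sample bounds. Our convexity step follows Mermin and Henderson [9]. The reduction to finitely many data by compactness is familiar from inverse problems [10]. Sample complexities set by the first informative moment also occur in multi-reference alignment [11].

Section II states the setting and main theorems, and Sec. III evaluates the exponent $D$. Section IV treats two features of quantum gas experiments. Section V proves the sample bounds, and Sec. VI concludes. The field-theoretic proofs are in the appendices.

## II. Hamiltonian learning at arbitrary resolution

### A. Hamiltonian ansatz

On a ring of length $L$, and without an ultraviolet cutoff, consider

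$$
H(g)=\int_0^L dx\Big[\tfrac12\pi^2+\tfrac12(\partial_x\varphi)^2+\tfrac12m^2\varphi^2+\sum_{i=1}^K g_iu_i(\varphi)\Big]. \tag{1}
$$

The system is thermal, with known inverse temperature $\beta$. Lengths are measured in a fixed microscopic unit. The unknown vector $g$ lies in a compact convex polytope $\mathcal G\subset\mathbb R^K$ with nonempty interior. We treat two classes, each with an observed field $O$.

**(P) Polynomial theories.** Here $m>0$ and $u_i={:}\varphi^{n_i}{:}$, with $1\le n_1<\dots<n_K$. The polynomial $\sum_i g_i\varphi^{n_i}$ is bounded below for each $g\in\mathcal G$. We observe $O=\varphi$.

**(S) Sine-Gordon theories.** Here $m=0$ and $u_k=-{:}\cos kb\varphi{:}$, with $(Kb)^2<4\pi$. We observe the phase gradient $O=\partial_x\varphi$. The shift $\varphi\to\varphi+\pi/b$ is invisible in $O$. To remove it, we assume that the infinite-volume coherence $\langle{:}\cos b\varphi{:}\rangle$ is positive on $\mathcal G$.

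Wick ordering refers to the free thermal field (Appendix A). Both classes also have classical-statistical versions, to which all results apply and for which $Kb$ is unrestricted.

### B. Measurement model

Write $O(f)=\int f(x)O(x)\,dx$ and $e_p(x)=e^{-ipx}$. The detector has an odd number $M$ of pixels of size $a=L/M$, and imposes a sharp momentum cutoff as in Ref. [5]. After a discrete Fourier transform, one snapshot is

$$
Y_k=X_k+\sigma\zeta_k,\qquad X_k=L^{-1/2}O(e_{2\pi k/L}),\qquad |k|<M/2. \tag{2}
$$

The $\zeta_k=\bar\zeta_{-k}$ are the modes of unit Gaussian white noise. They model detection noise of known strength $\sigma\ge0$. The data are $N$ independent snapshots.

### C. Scale dependence of the correlations

Let $\kappa$ denote a joint cumulant, or connected correlation. By translation invariance, $\kappa(X_{k_1},\dots,X_{k_n})$ vanishes unless $\sum_i k_i=0$.

**Lemma 1.** *There are functions $G_n(p;g)$ of $p=(p_2,\dots,p_n)$ such that, for $\sum_i k_i=0$ and bounded $p_i=2\pi k_i/L$,*

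$$
\kappa(X_{k_1},\dots,X_{k_n})=L^{1-n/2}\big[G_n(p;g)+\mathcal O(e^{-cL})\big]. \tag{3}
$$

*This holds uniformly on $\mathcal G$, together with two continuous $g$-derivatives. The function $G_n$ and these derivatives are analytic in a complex strip around $p\in\mathbb R^{n-1}$, with locally uniform bounds.*

The proof is in Appendix A. Expand $G_n=\sum_\alpha\theta_{n,\alpha}(g)p^\alpha$. At fixed $k$, the coefficient $\theta_{n,\alpha}$ enters Eq. (3) with the power $L^{-d(n,\alpha)}$, where

$$
d(n,\alpha)=\frac n2-1+|\alpha|. \tag{4}
$$

Let $\Theta_d(g)$ be the finite vector of all coefficients with $d(n,\alpha)\le d$.

**Theorem 1 (Identifiability).** *There are finite $D\ge-\frac12$ and $Q\ge\max(D,0)$ such that the differential of $\Theta_D$ is injective at every $g\in\mathcal G$, and $\Theta_Q$ is injective on $\mathcal G$.*

The proof is in Appendix B. From now on, $D$ and $Q$ are the smallest such numbers. They are multiples of $\frac12$ and do not depend on $a$ or $L$.

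### D. Main result

The protocol estimates $\Theta_Q$ from finite differences of low-momentum cumulants and solves for $g$. Set $\bar a=\max(a,1)$, and let $0<\delta\le\frac18$.

**Theorem 2 (Optimal sample complexity).**

*(a) There are constants $C$ and $L_0$, depending only on the ansatz, $\beta$ and $\sigma$, with the following property. If $L\ge L_0$ and $M\ge2\lfloor Q\rfloor+1$, then*

$$
N\ge C\Big(\frac{\bar a^{2D}}{\varepsilon^2}+\bar a^{2Q}\Big)\log\frac1\delta \tag{5}
$$

*snapshots suffice to find $\hat g$ with $|\hat g-g|\le\varepsilon$, with probability at least $1-\delta$, for every $g\in\mathcal G$.*

*(b) Fix $M$ and $\sigma>0$. There is $c>0$ such that, for all sufficiently large $a$ and all $\varepsilon\le c\,a^{-D-1/2}$, every estimator with this guarantee needs*

$$
N\ge c\,\frac{a^{2D}}{\varepsilon^2}\log\frac1\delta. \tag{6}
$$

For small $\varepsilon$, the bounds agree in $a$, $\varepsilon$ and $\delta$. There is no error floor at any resolution. The set $\mathcal G$ may contain points where couplings vanish. Thresholding $\hat g$ therefore identifies the operator content whenever the nonzero couplings exceed $2\varepsilon$ in magnitude.

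## III. Exponents for the $\varphi^4$ and sine-Gordon models

### A. Polynomial interactions

**Proposition 1.** *Let $\mathcal G_0$ be a polytope of class (P) containing $0$. For small $s>0$, the ansatz $s\mathcal G_0$ has $D=Q=n_K/2-1$. For $u=({:}\varphi^2{:},{:}\varphi^4{:})$, every $g$ with $g_2>0$ outside a closed null set has a neighborhood with $D=Q=1$.*

*Proof.* At $g=0$, Wick's theorem gives $\partial_{g_i}G_n=0$ unless $n=n_i$. It also gives

$$
\partial_{g_i}\theta_{n_i,0}=-n_i!\int_0^\beta C_0(\tau)^{n_i}d\tau<0,
$$

where $C_0(\tau)>0$ is the free propagator at zero spatial momentum. The map $g\mapsto(\theta_{n_i,0})_i$ thus has an invertible Jacobian at $0$. On a small convex set it is injective, with injective differential, so $Q\le n_K/2-1$. At $g=0$, the direction $g_K$ affects no coefficient of lower $d$, so $D\ge n_K/2-1$.

For $\varphi^4$, the Jacobian determinant of $(\theta_{2,0},\theta_{4,0})$ is real analytic on $g_2>0$ (Appendix A). It does not vanish identically, so its zero set is null. Odd correlations vanish, which leaves only one nonzero component in $\Theta_{1/2}$. Hence $D\ge1$. ∎

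Only zero-momentum coefficients were used, so a single pixel suffices in these cases.

### B. Sine-Gordon interaction

Take $K=1$ in class (S), with $\mathcal G=[g_-,g_+]\subset(0,\infty)$. The coherence vanishes at $g=0$ and increases strictly by Eq. (B1), so it is positive on $\mathcal G$. The classical model studied in Refs. [5,12] has $b=1$, $\beta=\lambda_T/4$ and $g=\ell_J^{-2}$.

**Proposition 2.** *The classical theory has $D=Q=0$. The same holds in the quantum theory if $\mathcal G$ avoids a discrete set.*

The number of snapshots then does not grow with $a$, even for $a\gg\ell_J,\lambda_T$.

*Proof.* Since $G_1=0$, it suffices to show that $\partial_g\theta_{2,0}\ne0$ on $\mathcal G$.

Let $\psi>0$ be the normalized periodic ground state of $\mathcal K=-\partial_\varphi^2/2\beta-\beta g\cos b\varphi$, with energy $E$, and put $\rho=\psi^2$. The classical field is a reversible diffusion in $x$ with drift $\psi'/\beta\psi$ [13]. Its gradient correlation is

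$$
\langle O(x)O(0)\rangle=\beta^{-1}\delta(x)-\beta^{-2}\langle\psi',e^{-|x|(\mathcal K-E)}\psi'\rangle. \tag{7}
$$

Integration gives the Lifson–Jackson formula [14], $\theta_{2,0}=(\beta\,\overline\rho\,\overline{\rho^{-1}})^{-1}$, where bars denote averages over a period.

Set $y=\partial_g\log\psi$. Differentiating the eigenvalue equation gives

$$
(\rho y')'=2\beta^2\rho\,(\langle\cos b\varphi\rangle-\cos b\varphi).
$$

By symmetry, $\rho y'$ vanishes at $0$ and $\pi/b$. Between these points the right side changes sign once, from negative to positive. Hence $y$ is strictly decreasing there. Since $\rho$ is constant at $g=0$, it is also strictly decreasing there for every $g>0$. Chebyshev's association inequality now yields

$$
\partial_g\log\big(\overline\rho\,\overline{\rho^{-1}}\big)=2\big(\langle y\rangle_\rho-\langle y\rangle_{1/\rho}\big)>0,
$$

where the subscripts indicate normalized weights.

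In the quantum theory, $\theta_{2,0}$ is real analytic in $g$. Gaussian integration at $g=0$ gives

$$
\partial_g^2\theta_{2,0}=-\frac{b^2}{2\beta}\int dx\int_0^\beta d\tau\;x^2\,\Big|2\sinh\frac{\pi(x+i\tau)}\beta\Big|^{-b^2/2\pi}<0.
$$

Thus $\partial_g\theta_{2,0}$ has only isolated zeros. ∎

## IV. Hamiltonian learning for quantum gas experiments

### A. Unknown coherence length

Ref. [5] also learns $\lambda_T$. In the classical version of (S), Theorems 1 and 2(a) remain true, with new exponents, when $\beta$ is an additional unknown in a compact interval.

To prove this, write $V=\sum_i g_iu_i$. The transfer operators of Appendix A with a source $e^{iO(f)}$ are propagators of $-(\partial_\varphi+if(x))^2/2\beta+\beta V$. The free part is diagonal in the Fourier basis and $V$ is bounded. The Dyson series therefore converges in Hilbert–Schmidt norm and is holomorphic in $(\beta,g,f)$ near real parameters. Equation (A2) and Cauchy's estimate then extend Lemma 1 to $\beta$-derivatives.

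Equation (7) holds for every such $V$, and gives

$$
G_2(p)=\beta^{-1}-2\beta^{-2}\,\mathrm{Re}\,\langle\psi',(\mathcal K-E+ip)^{-1}\psi'\rangle .
$$

The second term and its parameter derivatives vanish as $p\to\infty$. Thus $G_2$ determines $\beta$, both globally and infinitesimally. Appendix B then determines $g$, and Sec. V A applies unchanged.

### B. Blurred and pixelated imaging

The camera model of Ref. [5] has a transfer function of the form $w(pa)e^{-s^2a^2p^2/2}$. Here $w$ is bounded and nonzero for $|p|<\pi/a$, and $s$ is the ratio of blur to pixel size. Pixelation mixes the modes $k$ and $k+lM$. At fixed $M$, Theorem 2(a) still holds for all $s>0$ outside a discrete set.

Indeed, a measured cumulant is now a Gaussian-weighted sum of the cumulants (3), with weights independent of $L$. The sum converges by the polynomial bounds of Appendix A. To extract a coefficient with $|\alpha|=r$, expand $G_n$ to degree $r$ and use the grid $k_2,\dots,k_n\ge0$, $\sum_{i\ge2}k_i\le r$.

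The map from polynomials to measured values on this grid is a square matrix, analytic in $s$. Divide each row by its unaliased weight. Since $r<M/2$, the matrix tends to the invertible interpolation matrix as $s\to\infty$. Its determinant therefore has isolated zeros. Away from them, its inverse replaces the finite difference in Eq. (8) below.

## V. Statistical sample complexity

### A. Proof of Theorem 2(a)

*Constraints.* Let $J=\lfloor Q\rfloor$, and let $q$ be the largest odd integer not exceeding $\min\{M/(2J+1),L/L_0\}$. Then $L'=L/q$ is at least $L_0$ and is comparable to $\bar a$. Form the binned modes

$$
Z_k=q^{-1/2}\sum_{|l|<q/2}Y_{qk+l},\qquad|k|\le J.
$$

Let $c_n(k_2,\dots,k_n;g)$ be their cumulant with $k_1=-\sum_{i\ge2}k_i$. For $n=2$, subtract the noise contribution $\sigma^2$. By Lemma 1,

$$
c_n=\nu_nL'^{\,1-n/2}\Big[\operatorname{avg}_l\,G_n\Big(\frac{2\pi(k+l/q)}{L'};g\Big)+\mathcal O(e^{-cL})\Big].
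$$

The average is over the $\nu_nq^{n-1}$ integer tuples with $|l_i|<q/2$ and $\sum_i l_i=0$. The factor $\nu_n$ is bounded above and away from zero.

Let $\nabla^\alpha$ be the forward difference in $k$. On a polynomial of degree at most $|\alpha|$, it returns $\alpha!$ times the coefficient of $k^\alpha$, regardless of any shift. Taylor's theorem gives

$$
\theta^L_{n,\alpha}(g):=\frac{L'^{\,d(n,\alpha)}}{\nu_n(2\pi)^{|\alpha|}\alpha!}\nabla^\alpha c_n(0;g)=\theta_{n,\alpha}(g)+\mathcal O(1/L'), \tag{8}
$$

together with its $g$-derivative. For $d(n,\alpha)\le Q$, only modes with $|k_i|\le|\alpha|\le J$ occur.

Collect these functions in $\Theta_d^L$, and let $\hat\Theta_d$ be the same combinations of estimated cumulants. Our constraints are

$$
\mathcal C_d(g)=\Theta_d^L(g)-\hat\Theta_d .
$$

They contain the exact function $\Theta^L_d$, so the remainder in Eq. (8) causes no bias.

*Stability.* By Theorem 1, compactness and the bound on second derivatives, there are $c,r_0>0$ with

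$$
|\Theta_D(g)-\Theta_D(g')|\ge c|g-g'|\quad\text{for }|g-g'|\le r_0 .
$$

For $\Theta_Q$, such a bound holds on all of $\mathcal G$. By Eq. (8) and convexity, $\Theta_d^L-\Theta_d$ has Lipschitz constant $\mathcal O(1/L')$. Both bounds therefore hold for $\Theta^L$ once $L_0$ is large enough.

*Estimation.* Take $n$ independent snapshots $Z^{(1)},\dots,Z^{(n)}$. Good's formula [15] gives the unbiased cumulant estimator

$$
\frac1n\prod_{i=1}^n\sum_{j=1}^ne^{2\pi \mathrm i j/n}Z_{k_i}^{(j)} .
$$

For $n\ge2$ it depends only on centered variables. Lemma 1 bounds every centered moment of $Z$ uniformly in $a$ and $L$, so all these estimators have bounded variance. The median of means then estimates the finitely many required cumulants to accuracy $\xi=C\sqrt{\log(1/\delta)/N}$, with probability at least $1-\delta$. On this event, $|\mathcal C_d(g)|\le C\bar a^d\xi$ at the true coupling.

First minimize $|\mathcal C_Q|$ over $\mathcal G$. The minimizer $\tilde g$ obeys $|\tilde g-g|\le C\bar a^Q\xi$, which is at most $r_0/2$ under condition (5). Next minimize $|\mathcal C_D|$ over the points of $\mathcal G$ within $r_0/2$ of $\tilde g$. The result obeys $|\hat g-g|\le C\bar a^D\xi\le\varepsilon$. ∎

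### B. Proof of Theorem 2(b)

Let $I(g,v)$ be the Fisher information of one snapshot along a unit vector $v$. Appendix C proves the following bound.

**Lemma 2.** *Fix $M$, $\sigma>0$ and $R>0$. There is an order $n_R$ such that, for large $L$ and uniformly in $g$ and $v$,*

$$
I(g,v)\le C\big(\varrho^2+L^{1-R/6}\big).
$$

*Here $\varrho$ is the largest $|\partial_v\kappa|$ among the cumulants of $X$ of order at most $n_R$.*

By minimality of $D$, there are $g_0$ and $v$ with $\partial_v\theta_{n,\alpha}(g_0)=0$ whenever $d(n,\alpha)<D$. Lemma 1 gives $\varrho\le CL^{-D}$ at $g_0$. It also shows that $\varrho$ has Lipschitz constant $\mathcal O(\sqrt L)$ in $g$.

Since $\mathcal G$ is convex with nonempty interior, it contains a segment of length $3\varepsilon$ parallel to $v$ within distance $C\varepsilon$ of $g_0$. Take $R=12(D+1)$ and $\varepsilon\le cL^{-D-1/2}$. Then $I\le CL^{-2D}$ along the segment. The snapshot densities at its ends therefore satisfy

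$$
h^2:=\int(\sqrt{p_1}-\sqrt{p_2})^2\le C\varepsilon^2L^{-2D}.
$$

An $\varepsilon$-accurate estimator distinguishes the two ends. Le Cam's inequality requires $2\delta\ge\frac12(1-h^2/2)^{2N}$. With $L=Ma$, this is Eq. (6). ∎

## VI. Conclusion

Finite resolution does not prevent learning a microscopic field theory in one dimension. Its statistical cost is a power of $a$, set by the last infrared coefficient needed to separate the couplings. This holds in the quantum continuum limit and beyond perturbation theory.

The result has limitations. Unlike the constraints of Ref. [5], ours require computing thermal cumulants of the ansatz. These come from a positive path integral, but we prove no bound on the running time. Outside Sec. III, the exponents follow from compactness and are not evaluated, and constants can be large at low temperature. In the quantum case we assume that $\beta$ is known. We also assume linear imaging of the unwrapped phase, which becomes demanding in interferometry at large $a$. Ground states and higher dimensions remain open.

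## Appendix A: Thermal correlation functions

### 1. Path integral

The observed field has the law of $O(x,\tau=0)$ in the Euclidean theory with $\tau$-period $\beta$ [16]. For (S), we take this path integral, summed over spatial windings, as the definition of the thermal state.

Let $\mathbb E$ denote the free law on the infinite cylinder, with norms $\|\cdot\|_p$. Its real Matsubara modes $\varphi_\nu(x)$ are independent Ornstein–Uhlenbeck processes with covariance

$$
\frac{e^{-\omega_\nu|x|}}{2\beta\omega_\nu},\qquad\omega_\nu^2=m^2+(2\pi\nu/\beta)^2 .
$$

In (S), $\varphi_0$ is instead a stationary Brownian motion modulo $2\pi/b$, whose increments have variance $|x|/\beta$. Wick ordering refers to the Ornstein–Uhlenbeck modes. The classical theory retains only $\varphi_0$.

For an interval $B$, put $U_i(B)=\int_Bdx\int_0^\beta d\tau\,u_i$ and $U_g=g\cdot U$. We use two standard facts, valid for all $p<\infty$ and uniformly for bounded $|B|$.

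- **(F1)** $U_i(B)$ is the $L^p$ limit of the same Wick-ordered expression with $\varphi$ mollified in $x$.
- **(F2)** $e^{-U_g(B)}$ belongs to $L^p$.

Hölder's inequality, applied to the vertices of $\mathcal G$, makes (F2) uniform in $g$.

For (P), these are Nelson's estimates [17]. For (S), they follow from the Coulomb-gas bounds of Ref. [18], which take the following form on the cylinder. Put $s=(kb)^2/2\pi<2$ and use complex coordinates $x+i\tau$. By Cauchy's determinant identity, the $2n$-th absolute moment of $\int{:}e^{ikb\varphi}{:}$ is the integral of

$$
\Big|\det\Big[\frac1{2\sinh(\pi(z_i-w_j)/\beta)}\Big]_{i,j\le n}\Big|^s .
$$

Expanding the determinant bounds this integral by $C^n(n!)^{\max(1,s)}$, which gives all exponential moments. Mollification removes, in law, an independent Gaussian component. Jensen's inequality therefore bounds the mollified moments uniformly, which upgrades $L^2$ convergence to (F1).

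### 2. Transfer operator

Let $\mu$ be the free law of the field on the circle at fixed $x$. For a function $F$ of the field in $B$, define an operator on $L^2(\mu)$ by

$$
\langle u,T_B[F]u'\rangle=\mathbb E\big[\bar u(\text{left end})\,F\,u'(\text{right end})\big].
$$

Let $k_B$ be the joint density of the two ends relative to $\mu\otimes\mu$. A mode with correlation $r=e^{-\omega_\nu|B|}<\frac12$ contributes the factor $(1-r^2)^{-1}(1-4r^2)^{-1/2}$ to $\int k_B^3$. The compact mode contributes a bounded heat kernel. For $|B|$ above some $\ell_0$, the product over modes converges and $k_B>0$ almost everywhere.

The kernel of $T_B[F]$ is $k_B\,\mathbb E[F\,|\,\text{ends}]$. By Cauchy–Schwarz,

$$
\|T_B[F]\|_{\rm HS}\le\Big(\int k_B^3\Big)^{1/4}\|F\|_4 . \tag{A1}
$$

Thus $T_B=T_B[e^{-U_g}]$ is compact. It is self-adjoint by reflection symmetry, and its kernel is strictly positive. By the Perron–Frobenius–Jentzsch theorem, its top eigenvalue $\lambda_B$ is simple, has a positive eigenvector $\Omega$, and strictly exceeds all other eigenvalues in modulus. Jensen's inequality gives $\lambda_B\ge1$.

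By (F2) and (A1), $T_B$ is continuous in $g$, so the gap is uniform on $\mathcal G$. The Markov property gives the semigroup law in $|B|$. With $\Pi=|\Omega\rangle\langle\Omega|$, we can therefore fix $\ell$ such that

$$
\|T_B/\lambda_B-\Pi\|_{\rm HS}\le\tfrac1{100}\qquad\text{for }|B|\ge\ell,\ g\in\mathcal G .
$$

Divide the ring into blocks $B_j$ of length $\ell$, except for one opposite the origin, whose length lies in $[\ell,2\ell)$. For block observables $F_j$,

$$
\Big\langle\prod_jF_j\Big\rangle=\frac{\operatorname{Tr}\prod_jT_{B_j}[F_je^{-U_g}]}{\operatorname{Tr}\prod_jT_{B_j}} .
$$

### 3. Cluster expansion

Suppose that $A_j=\Pi+R_j$ with $\|R_j\|_{\rm HS}<1/50$. Expanding $\operatorname{Tr}\prod_jA_j$ gives a gas of arcs $I$, which may neither overlap nor touch. A proper arc has weight $w(I)=\langle\Omega,\prod_{j\in I}R_j\,\Omega\rangle$, and the whole ring has weight $\operatorname{Tr}\prod_jR_j$. In both cases $|w(I)|\le50^{-|I|}$, where $|I|$ counts blocks.

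At most $3n|I|$ arcs of size $n$ are incompatible with $I$. Consequently,

$$
\sum_{I'\text{ incompatible with }I}|w(I')|e^{2|I'|}\le3|I|\sum_{n\ge1}n\,(e^2/50)^n<|I| .
$$

This is the Kotecký–Preiss condition [19], with both weight functions equal to $|I|$. Their theorem shows that the trace is nonzero and that its logarithm is a convergent sum over clusters. Grouped by the arc they cover, these satisfy

$$
\log\operatorname{Tr}\prod_jA_j=\sum_I\Phi_I,\qquad\sum_{I\ni j}|\Phi_I|e^{|I|}\le1 . \tag{A2}
$$

Each $\Phi_I$ is holomorphic in the $A_j$ with $j\in I$. For a proper arc, it does not depend on the rest of the ring.

Let $F_1,\dots,F_n$ each be supported in one block. Insert $\prod_i(1+z_iF_i)$ with $|z_i|\le c_n/\|F_i\|_{8n}$. By (A1), expansion (A2) applies. Cauchy's estimate for the coefficient of $z_1\cdots z_n$ gives

$$
|\kappa(F_1,\dots,F_n)|\le C_ne^{-r}\prod_i\|F_i\|_{8n}, \tag{A3}
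$$

where $r$ is the size of the shortest arc containing all the supports.

If $F_1$ is at the origin, only arcs reaching the opposite block depend on $L$. The cumulant therefore converges as $L\to\infty$, with error at most $C_ne^{-cL}\prod_i\|F_i\|_{8n}$. The limiting state is translation invariant. On each block it is equivalent to the free law, because $\Omega>0$.

Derivatives in $g$ insert further block observables:

$$
\partial_{g_i}\kappa(F_1,\dots,F_n)=-\sum_j\kappa(F_1,\dots,F_n,U_i(B_j)). \tag{A4}
$$

They thus obey the same bounds with a smaller decay rate.

### 4. Proof of Lemma 1

Split $O(f)=\sum_jO_j(f)$. In (P), $O_j(f)$ is the integral over $B_j$. In (S), take

$$
O_j(f)=\int_{B_j}f\,d\varphi_0-\int_{B_j}f'(x)\,(\varphi-\varphi_0)(x,0)\,dx .
$$

Under the free law, $O_j(f)$ is Gaussian with variance at most $C\|f\|^2_{C^1(B_j)}$.

Choose a smooth function $h$ supported in the block at the origin, with $\int h=1$. In infinite volume, define

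$$
G_n(p;g)=\sum_{j_2,\dots,j_n}\kappa\big(O(he_{p_1}),O_{j_2}(e_{p_2}),\dots,O_{j_n}(e_{p_n})\big),
$$

where $p_1=-\sum_{i\ge2}p_i$. By (A3) and (A4), this series and its $g$-derivatives converge in a complex strip and grow at most polynomially in real $p$.

On the ring, translation invariance makes the same expression equal to $L^{-1}\kappa(O(e_{p_1}),\dots,O(e_{p_n}))$. The two expressions differ by $\mathcal O(e^{-cL})$ times a polynomial in $p$. This proves Lemma 1. ∎

The weight $e^{-U_g}$ is holomorphic in $g$, with values in $L^4$, near any real $g$ in (S) and near any $g$ with $g_K>0$ in (P). By (A2), $G_n$ is real analytic in $g$ at these points.

## Appendix B: Identifiability of the Hamiltonian

### 1. Strict convexity

Let $m_i(g)=\langle U_i(B)\rangle/\beta|B|$ be the infinite-volume expectation of $u_i$. We first show that

$$
v\cdot\partial_vm(g)<0\qquad\text{for all }v\ne0 . \tag{B1}
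$$

By (A4), the left side equals $-\lim_{L\to\infty}\operatorname{Var}(U_v)/\beta L$, where $U_v$ is integrated over the ring. Given the field at all block boundaries, the blocks are independent. The variance is therefore at least the sum of the mean conditional variances of the blocks. Hence (B1) holds unless $U_v(B)$ is almost surely a function of the two ends of $B=[0,\ell]$.

Suppose that it is. A shift $\varphi\to\varphi+f(x)$, with $f$ smooth and supported inside $B$, preserves the ends. By the Cameron–Martin theorem it also preserves null sets. It must then leave $U_v(B)$ unchanged.

In (P), taking the free expectation gives $\int\sum_iv_if^{n_i}dx=0$ for all such $f$. This forces $v=0$.

In (S), multiply by $e^{-ikb\varphi_0(0)}$ before taking the expectation. This selects one harmonic and gives

$$
v_k\int_0^\ell e^{-k^2b^2x/2\beta}\big(e^{ikbf(x)}-1\big)dx=0 .
$$

The integral has negative real part for $f\not\equiv0$, so again $v=0$. This proves (B1).

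### 2. From long to short distances

Let $\Delta$ denote either the difference between the values at two couplings $g$ and $g'$, or the derivative along $v$ at one coupling. Assume that $\Delta\theta_{n,\alpha}=0$ for all $n$ and $\alpha$. We show that $\Delta m=0$.

Analyticity gives $\Delta G_n(p)=0$ for all real $p$. For $f\in C_c^\infty$, put $\check f(p)=\int fe^{ipx}dx$. Translation invariance gives

$$
\kappa(O(f),\dots,O(f))=\int\prod_{i=2}^n\frac{dp_i}{2\pi}\;G_n(p)\prod_{i=1}^n\check f(p_i).
$$

Thus $\Delta$ annihilates every cumulant of $O(f)$, and hence every moment. By (A3) and (A4), $\Delta\langle e^{zO(f)}\rangle$ is entire in $z$, so it vanishes too.

Let $\varphi_\eta$ be the field mollified in $x$ on a scale $\eta$, and put $m_i^\eta=\langle u_i(\varphi_\eta(x,0))\rangle$. By invariance under translations of $x$ and $\tau$, this equals the expectation of a block average. Then (F1), (A3) and (A4) imply $\Delta m_i^\eta\to\Delta m_i$ as $\eta\to0$.

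In (P), $u_i(\varphi_\eta(x,0))$ is a polynomial in a single variable $O(f)$, with coefficients independent of $g$. Hence $\Delta m_i^\eta=0$, and so $\Delta m=0$.

In (S), the neutral product

$$
e^{ikb\varphi_\eta(x,0)}\prod_{j=1}^ke^{-ib\varphi_\eta(x+jy,0)}
$$

has the form $e^{iO(f)}$ with $f\in C_c^\infty$. Its expectation is therefore annihilated by $\Delta$. As $y\to\infty$ through multiples of $\ell$, this expectation and its $g$-derivative factorize, by (A3) and (A4). The factors are real by the symmetry $\varphi\to-\varphi$.

Restore the Wick constants and let $\eta\to0$. This gives $\Delta(m_km_1^k)=0$ for every $k\le K$. By assumption, $m_1$ has a fixed nonzero sign. The case $k=1$ gives $\Delta m_1=0$, and the other cases then give $\Delta m_k=0$.

In both classes, (B1) now implies $v=0$ when $\Delta$ is a derivative. When $\Delta$ is a difference, integrating (B1) along the segment from $g$ to $g'$ gives $g=g'$.

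### 3. Proof of Theorem 1

For every $g\in\mathcal G$ and every unit vector $v$, some $\partial_v\theta_{n,\alpha}(g)$ is nonzero. These conditions define an open cover of the compact set of pairs $(g,v)$. A finite subcover gives $D<\infty$.

Taylor's theorem then makes $\Theta_D$ separate all distinct couplings closer than some $r_0>0$. The pairs with $|g-g'|\ge r_0$ form a compact set, and each is separated by some coefficient. A second finite subcover gives $Q<\infty$. ∎

## Appendix C: Fisher information of coarse snapshots

We prove Lemma 2. Use real coordinates for $X,Y\in\mathbb R^M$, and let $\chi(t)=\langle e^{it\cdot X}\rangle$. The score of the full field is $S=\langle U_v\rangle-U_v$. By (A3), $\langle S^4\rangle\le CL^2$.

Let $p(y)$ be the density of $Y-\langle Y\rangle$, and put $r(y)=p(y)\langle S\,|\,y\rangle$. Then $I=\int r^2/p$. The Fourier transform of $r$ is that of $p$ multiplied by $\partial_v\log\chi$, wherever $\chi\ne0$.

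Apply (A2) to

$$
\Psi(t,z)=\log\Big\langle e^{it\cdot X}\prod_j\big(1-zU_v(B_j)\big)\Big\rangle .
$$

The test function in $t\cdot X$ has $C^1$ norm $\mathcal O(|t|/\sqrt L)$. Hence $\Psi$ is holomorphic and bounded by $CL$ for $|t|\le c\sqrt L$ and $|z|\le c$. Moreover,

$$
\Psi(t,0)=\log\chi,\qquad\partial_z\Psi(t,0)=\partial_v\log\chi-\langle U_v\rangle .
$$

By Cauchy's estimate, the Taylor terms of degree $n$ in both $\log\chi$ and $\partial_v\log\chi$ are at most $CL(C|t|/\sqrt L)^n$.

For $|t|\le\log L$, truncate both series at a sufficiently high order $n_R$. Then expand the exponential of the terms of degree at least three to sufficiently high order. For $|t|>\log L$, the noise factor $e^{-\sigma^2|t|^2/2}$ makes the Fourier integrals smaller than every power of $L$. Fourier inversion gives, uniformly in $y$,

$$
p=\gamma\,(1+L^{-1/2}P_1)+\mathcal O(L^{-R}),\qquad r=\varrho\,\gamma P_2+\mathcal O(L^{-R}). \tag{C1}
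$$

Here $\gamma$ is the centered Gaussian density with the covariance of $Y$, whose eigenvalues lie between $\sigma^2$ and a constant. The polynomials $P_1$ and $P_2$ have uniformly bounded degrees and coefficients, and $\int\gamma P_1=0$.

On the set $\mathcal B=\{\gamma\ge L^{-R/2}\}$ we have $|y|^2\le C\log L$. Thus $p\ge\gamma/2$ there for large $L$, and

$$
\int_{\mathcal B}\frac{r^2}p\le C(\varrho^2+L^{-R}).
$$

Integrating the first formula in (C1) over $\mathcal B$ shows that its complement has probability at most $CL^{-R/3}$. Jensen's and the Cauchy–Schwarz inequalities give

$$
\int_{\mathcal B^c}\frac{r^2}p\le\langle S^2\mathbf 1_{\mathcal B^c}\rangle\le CL^{1-R/6}.
$$

Adding the two bounds proves Lemma 2. ∎
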